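\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\def\p{\partial}
\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}
\def\C{\mathbb C}
\def\O{\mathcal O}
\def\L{\mathcal L}
\def\T{\mathcal T}
\def\S{\mathcal S}
\def\D{\mathsf D}

\begin{document}
\title{Huygens' principle for potentials on a null plane and straight lines in the Airault--McKean--Moser locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve Hadamard's problem for wave operators whose potential depends on one spatial and one null coordinate: all Huygens operators of this kind are conformal images of the Lagnese--Stellmacher operators. We also classify the locus configurations whose Gram matrix has rank one. Both results rest on the fact that the only straight lines in the Airault--McKean--Moser locus are those traced by translations and dilations, which we derive from formal wave solutions of a non-stationary Schr\"odinger equation.
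\end{abstract}

\section{Introduction}

A hyperbolic operator satisfies Huygens' principle if its fundamental solution is supported on the light cone. The wave operator
$$\Box=\p_t^2-\p_x^2-\p_{y_1}^2-\dots-\p_{y_{D-2}}^2$$
has this property when $D\ge4$ is even, which we assume throughout. Hadamard's problem \cite{had} asks for all operators with this property. No complete list is known even among the operators $\Box+u$; see \cite{bv,gun} for the history.

Distinct points $x_i\in\C$, finite in number and taken with positive integer multiplicities $m_i$, form a {\it locus configuration} if
\begin{equation}\label{locus}
\sum_{j\ne i}\frac{m_j(m_j+1)}{(x_i-x_j)^{2k+1}}=0\qquad\text{for all $i$ and $k=1,\dots,m_i$}.
\end{equation}
The corresponding functions $v(x)=\sum_i m_i(m_i+1)(x-x_i)^{-2}$ are the {\it Adler--Moser potentials}, i.e.\ the rational solutions of the KdV hierarchy vanishing at infinity \cite{am,amm,dg}. For each of them $\sum m_i(m_i+1)=N(N+1)$ with an integer $N\ge0$, which we call the index. The potentials of index $N$ depend on $N$ parameters.

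After the first example of Stellmacher \cite{st}, Lagnese and Stellmacher \cite{ls,lag} solved Hadamard's problem for potentials of one variable: $\Box+v(x)$ is a Huygens operator exactly when $v$ is an Adler--Moser potential of index $N\le D/2-2$. For two spatial variables Berest and Lutsenko \cite{bl} found a new family, and Berest \cite{ber} proved that it contains all Huygens potentials that are homogeneous of degree $-2$. Chalykh, Feigin and Veselov \cite{cfv} extended (\ref{locus}) to arrangements of hyperplanes, related these to Huygens' principle, and posed the problem of classifying them. They solved it for lines through one point of a plane. For further examples and partial classifications see \cite{bc,cv}.

In this paper we consider potentials $u(x,s)$, where $s=t-y_1$ is a null coordinate. These are the potentials of two variables for which the metric on the plane of the variables is degenerate. Huygens operators of this kind, built from Adler--Moser potentials, go back to Berest and Winternitz \cite{bw}; see also the isotropic projectivisation of \cite[Section 5]{cfv}. We prove that there are no others, assuming neither homogeneity nor rationality. To our knowledge the question had not been decided before.

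The difficulty is the following. For each $s$ the function $u(\cdot,s)$ has to be an Adler--Moser potential, and its poles have to move with constant velocities. One must therefore find all straight lines in the variety defined by (\ref{locus}), for every $N$. The poles sweep out an arrangement of complex lines, so the order arguments that apply to real arrangements are not available.

The paper is organized as follows. In section 2 we check the examples and reduce Hadamard's problem to the question about straight lines. In section 3 we show that for uniformly moving poles the equation $\l\p_s\psi=(\p_x^2-u)\psi$ has formal solutions without logarithms, which imposes relations on the power sums of the poles. In section 4 we express the quadratic part of these relations through transvectants and Legendre functions. In section 5 we deduce that all poles collide at the same, possibly infinite, moment.

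\begin{theo}[Main theorem]\label{main}
Let $u(x,s)$ be a real-analytic, possibly complex-valued, function on a connected open subset of $\mathbb R^2$. The following conditions are equivalent.

\smallskip
$(A)$ The operator $\Box+u(x,t-y_1)$ satisfies Huygens' principle in dimension $D$.

\smallskip
$(B)$ There are distinct points $(\xi_i,\eta_i)\in\C^2$ and positive integers $m_i$ such that
\begin{equation}\label{ulin}
u=\sum_i\frac{m_i(m_i+1)}{(x-x_i(s))^2},\qquad x_i(s)=\xi_is+\eta_i,
\end{equation}
the $x_i(s)$ satisfy (\ref{locus}) for generic $s$, and $\sum m_i(m_i+1)\le(D-2)(D-4)/4$.

\smallskip
$(C)$ There are an Adler--Moser potential $v$ of index $N\le D/2-2$ and polynomials $\rho\ne0$ and $\sigma$ of degree at most one such that
\begin{equation}\label{uself}
u(x,s)=\frac1{\rho(s)^2}\,v\!\left(\frac{x-\sigma(s)}{\rho(s)}\right).
\end{equation}
\end{theo}

The potential (\ref{uself}) is obtained from $v(x)$ by a translation, a dilation, a null rotation and a special conformal transformation in the null direction, with complex parameters if $u$ is complex. The substantial implication is $(B)\Rightarrow(C)$, and it is a restatement of the next result.

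\begin{theo}\label{lines}
Let $(\xi_i,\eta_i)$ be distinct points of $\C^2$ with multiplicities $m_i$. If the numbers $\xi_is+\eta_i$ satisfy (\ref{locus}) for generic $s$, then the points $(\xi_i,\eta_i)$ are collinear. Equivalently, $\xi_is+\eta_i=\sigma(s)+c_i\rho(s)$ for a fixed locus configuration $\{c_i\}$.
\end{theo}

For $m_i=1$ this describes all motions of the complex rational Calogero--Moser system in which no particle accelerates. It also settles one case of the classification problem of \cite{cfv}. Hyperplanes $\ell_i(z)=(\a_i,z)+\gamma_i=0$ in a complex Euclidean space, with $(\a_i,\a_i)\ne0$, form a locus configuration if
\begin{equation}\label{mlocus}
\sum_{j\ne i}\frac{m_j(m_j+1)(\a_j,\a_j)(\a_i,\a_j)^{2k-1}}{\ell_j(z)^{2k+1}}=0\quad\text{on }\ell_i=0,\qquad k=1,\dots,m_i.
\end{equation}

\begin{cor}[Configurations of Gram rank one]
Suppose that the Gram matrix $(\a_i,\a_j)$ of a locus configuration has rank one. Then after rescaling $\ell_i=\ell+c_i\ell'$, where $\ell,\ell'$ are affine functions and $\{c_i\}$ is a locus configuration in $\C$. Thus the configuration comes from an Adler--Moser potential, whatever the dimension of the ambient space.
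\end{cor}
\begin{proof}
Rescale so that $(\a_i,\a_j)=1$ for all $i,j$. For any $z$ the point $z-\ell_i(z)\a_1$ lies on $\ell_i=0$, and $\ell_j$ takes the value $\ell_j(z)-\ell_i(z)$ there. So (\ref{mlocus}) says that the numbers $\ell_i(z)$ satisfy (\ref{locus}) whenever they are distinct. If the $\ell_i$ were not collinear in the space of affine functions, their restrictions to a generic affine line would contradict Theorem \ref{lines}.
\end{proof}

Our argument uses an $\mathfrak{sl}_2$ symmetry that is special to the degenerate plane. It does not decide the analogous question for non-homogeneous potentials on a Euclidean or Lorentzian plane. There one would like to know whether every locus configuration of lines is either concurrent or an orthogonal sum of two Adler--Moser configurations.

\section{Hadamard's coefficients and uniformly moving poles}

We first recall two known results. Up to constant factors, the Hadamard coefficients $U_k(P,P')$ of $\Box+u$ are the unique functions, analytic near the diagonal, such that $U_0=1$ and
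$$\bigl((P-P')\cdot\p_P+k\bigr)U_k=-(\Box_P+u)\,U_{k-1}.$$
By Hadamard's criterion \cite{had,bv}, Huygens' principle holds if and only if $U_{D/2-1}$ vanishes on the light cone.

On functions of $x$ and $s$ the wave operator equals $-\p_x^2$. For our potentials, therefore, $U_k$ depends only on $(x,s;x',s')$, and
\begin{equation}\label{trans}
(\mathcal E+k)U_k=LU_{k-1},\qquad \mathcal E=(x-x')\p_x+(s-s')\p_s,\quad L=\p_x^2-u.
\end{equation}
Any pair $(x,s),(x',s')$ with $s\ne s'$ is the projection of a null separated pair of points. Hence $(A)$ is equivalent to $U_{D/2-1}\equiv0$.

For $s=s'$, equation (\ref{trans}) defines the Hadamard coefficients of an ordinary Schr\"odinger operator. The one-dimensional theorem \cite{ls,lag}, in the form given in \cite{il}, states that {\it for an analytic potential $v(x)$ one has $U_{k+1}\equiv0$ if and only if $v$ is an Adler--Moser potential of index at most $k$.}

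\begin{lem}
Condition $(C)$ implies $(A)$.
\end{lem}
\begin{proof}
Put $\rho=\rho(s)$, $\rho_*=\rho(s')$, $\tilde x=(x-\sigma(s))/\rho$ and $\tilde x'=(x'-\sigma(s'))/\rho_*$. Then $\mathcal E\rho=\rho-\rho_*$ and $\mathcal E\tilde x=(\rho_*/\rho)(\tilde x-\tilde x')$. It follows that if $U^v_k$ are the coefficients of $v$, then $(\rho\rho_*)^{-k}U^v_k(\tilde x,\tilde x')$ solve (\ref{trans}) for the potential (\ref{uself}). They vanish for $k>N$.
\end{proof}

Poles of integrable potentials lie on hyperplanes in much greater generality, as shown by Berest and Veselov \cite{bv2} (see also \cite[Theorem 2.2]{cfv}). We prove the version that we need.

\begin{lem}
Condition $(A)$ implies $(B)$.
\end{lem}
\begin{proof}
By the one-dimensional theorem, $u(\cdot,s)$ is an Adler--Moser potential of index at most $D/2-2$ for each real $s$ in an interval. In particular it is rational of bounded degree. The existence of a denominator of that degree is expressed by the vanishing of minors that are analytic in $s$. So $u$ is a rational function of $x$ with coefficients meromorphic in $s$. On a small disc around a generic real $s'$ we obtain
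$$u=\sum_i m_i(m_i+1)(x-x_i(s))^{-2},$$
with distinct holomorphic functions $x_i(s)$ satisfying (\ref{locus}). It remains to show that $\ddot x_i=0$.

Fix $(x',s')$ in the domain of $u$, and use the coordinates $x$ and $\theta=(s-s')/(x-x')$, with $\theta$ small. For $V_k=(x-x')^kU_k$, equation (\ref{trans}) becomes
$$\p_xV_k=(x-x')^{k-1}\left[\Bigl(\p_x-\frac{\theta}{x-x'}\,\p_\theta\Bigr)^2-u\right](x-x')^{1-k}V_{k-1}.$$
Integrating in $x$, we continue $V_k$ to a punctured neighborhood of the $i$-th pole $x=x_*(\theta)$. Let $R(\theta)$ be the residue of $u\,dx$ there, at fixed $\theta$.

By induction, $V_k$ is a polynomial of degree at most $k$ in $\log(x-x_*)$ with meromorphic coefficients, and the coefficient of $\log^k$ is $(-R)^k/k!$. Indeed, the coefficient of $\log^{k-1}$ on the right-hand side is $-u\,(-R)^{k-1}/(k-1)!$ plus a regular function. Since $V_{D/2-1}\equiv0$, we get $R\equiv0$. On the other hand
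$$R=m_i(m_i+1)\,\frac{\theta^2\,\ddot x_i}{(1-\theta\dot x_i)^3},$$
with the derivatives taken at $s=s'+\theta(x_*-x')$. Thus $\ddot x_i=0$.
\end{proof}

The rest of the paper is devoted to the proof of Theorem \ref{lines}.

\section{Formal wave solutions}

From now on the points $(\xi_i,\eta_i)$ satisfy the hypothesis of Theorem \ref{lines}, and $u$ is given by (\ref{ulin}). We look for solutions of
\begin{equation}\label{heat}
\l\p_s\psi=L\psi,\qquad\psi=\sum_{j\ge0}\l^j\psi_j(x,s),
\end{equation}
where $\l$ is a formal parameter. The idea that equations of motion for the poles remove the obstructions to meromorphic formal solutions is due to Krichever \cite{kr}. The space $\mathcal M$ in the next proof is taken from \cite{dg} and \cite[Section 3]{cfv}.

\begin{lem}\label{single}
Let $s$ vary in a small disc on which the $x_i(s)$ are distinct. For any local holomorphic solution of (\ref{heat}), all $\psi_j$ extend to rational functions of $x$.
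\end{lem}
\begin{proof}
The equations $L\psi_j=\p_s\psi_{j-1}$ are ordinary differential equations in $x$ with regular singular points, including $x=\infty$. So it suffices to show that every branch of $\psi_j$ is single-valued near each pole $x=\xi s+\eta$, of multiplicity $m$ say.

In the coordinates $y=x-\xi s-\eta$ and $s$, the series $\phi=e^{\l(\xi y/2+\xi^2s/4)}\psi$ satisfies $\l\p_s\phi=(\p_y^2-u)\phi$. By (\ref{locus}),
$$u=m(m+1)y^{-2}+\sum_{k\ge0}u_k(s)y^k,\qquad u_1=u_3=\dots=u_{2m-1}=0.$$
Let $\mathcal M$ be the space of germs $y^{-m}\sum_{k\ge0}e_k(s)y^k$ with $e_1=e_3=\dots=e_{2m-1}=0$. It is preserved by $\p_s$. Given such a germ, the series $y^{-m}\sum f_ky^k$ is mapped to it by $\p_y^2-u$ if and only if
$$k(k-2m-1)f_k=e_{k-2}+\sum_{l\ge0}u_lf_{k-2-l}.$$
By induction the right-hand side vanishes for all odd $k\le2m+1$. Hence $f_0$ and $f_{2m+1}$ may be chosen freely, and every solution lies in $\mathcal M$. It follows by induction on $j$ that all coefficients $\phi_j$ lie in $\mathcal M$.
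\end{proof}

\noindent{\bf Notation.} We write $\p=\p_s$, and $(c)_k=c(c+1)\cdots(c+k-1)$. At infinity
$$u=\sum_{r\ge0}q_r(s)x^{-r-2},\qquad q_r=(r+1)\sum_im_i(m_i+1)(\xi_is+\eta_i)^r.$$
Thus $\deg q_r\le r$ and $q_0=N(N+1)$. We put
$$\nu=N+\tfrac12,\qquad\chi(d)=d(d-2\nu).$$

A {\it path} is a finite sequence of integers whose steps are {\it rises} $d\mapsto d+2$ and {\it drops} $d\mapsto d-r$ with $r\ge1$, and whose intermediate points differ from $0$ and $2N+1$. Assign the operator $\p$ to a rise, and multiplication by $q_r$ to a drop by $r$. The {\it weight} of a path is the composition of these operators, the first step acting first, divided by the product of $\chi(d)$ over the intermediate points.

Let $\O_j$, $j\ge1$, be the sum of the weights of all paths from $0$ to $0$ with $j$ rises. Let $\O'_j$, $j\ge0$, be the same sum for paths from $2N+1$ to $0$. These sums are finite, and the drops in them add up to $2j$ and $2N+1+2j$ respectively.

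\begin{prop}\label{obstr}
All the differential operators $\O_j$ and $\O_j'$ vanish.
\end{prop}
\begin{proof}
By Lemma \ref{single}, a solution of (\ref{heat}) has an expansion $\psi=\sum_dc_d\,x^{d-N}$ at infinity, with $d$ bounded above at each order in $\l$. The equation reads
\begin{equation}\label{rec}
\chi(d)\,c_d=\l\,\p c_{d-2}+\sum_{r\ge1}q_rc_{d+r}.
\end{equation}
The solutions of $L\psi=0$ have exponents $-N$ and $N+1$ at infinity. Adding them to each $\psi_j$ in turn, we can prescribe $c_0$ and $c_{2N+1}$ arbitrarily.

Start from (\ref{rec}) with $d=0$, and use (\ref{rec}) repeatedly to eliminate every $c_d$ with $d\ne0,2N+1$. At each order in $\l$ this process terminates. It gives
$$\sum_j\l^j\O_jc_0+\sum_j\l^j\O_j'c_{2N+1}=0,$$
where $c_0$ and $c_{2N+1}$ are arbitrary functions of $s$.
\end{proof}

\begin{cor}\label{dep}
If $r\ge1$ is even or $r>2N-1$, then $q_r$ is a linear combination, with constant coefficients, of products $q_{r_1}\cdots q_{r_k}$ with $k\ge2$, $r_l\ge1$ and $\sum r_l=r$.
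\end{cor}
\begin{proof}
Take the coefficient of $\p^j$ in $\O_j$ if $r=2j$, and in $\O_j'$ if $r=2N+1+2j$. The paths with one drop contribute $4^{-j}q_r$ multiplied by
$$\sum_{k+l=j}\frac1{k!\,(1-\nu)_k\,l!\,(1+\nu)_l}=\binom{2j}{j}\frac1{(1-\nu)_j(1+\nu)_j}\qquad\text{or}\qquad\sum_{k+l=j}\frac1{k!\,(1+\nu)_k\,l!\,(1+\nu)_l}$$
respectively. The first equality is the Chu--Vandermonde formula. Both numbers are nonzero.
\end{proof}

\section{The quadratic part of the obstructions}

Let $S_r$ be the space of polynomials of degree at most $r$, regarded as binary forms of degree $r$. The algebra $\mathfrak{sl}_2$ acts on it by $\p$, $s\p-r/2$ and $s^2\p-rs$. For $i\le\min(a,b)$, the equivariant map $S_a\otimes S_b\to S_{a+b-2i}$ is the transvectant \cite{olv}
\begin{equation}\label{transv}
(p,q)_i=\sum_{k=0}^i(-1)^k\binom ik(a-i+1)_{i-k}\,(b-i+1)_k\;p^{(k)}q^{(i-k)}.
\end{equation}
It satisfies $(q,p)_i=(-1)^i(p,q)_i$.

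The same algebra acts on differential operators with polynomial coefficients, by commutators with $\p$, $s\p$ and
$$\kappa=s^2\p+(1-\nu)s.$$
The only operators commuting with $\p$ are the polynomials in $\p$. So the sum of all finite-dimensional submodules is $\bigoplus_{l\ge0}E_l(S_{2l})$, where $E_l$ is the equivariant embedding with $E_l(1)=\p^l$ (compare \cite{cmz}).

\medskip\noindent{\bf Paths with one or two drops.} The paths with one drop contribute to $\O_j$ a term $\L_j(q_{2j})$, where $\L_j$ is a linear map on $S_{2j}$. Next let $a,b\le2N-1$ be positive odd integers, and put
$$\a=a/2,\qquad\b=b/2,\qquad j=\a+\b.$$
The paths with a drop by $a$ followed later by a drop by $b$, and no other drops, contribute $\T_{ab}(q_a,q_b)$, where
\begin{equation}\label{T}
\T_{ab}(p,q)=\sum_{k_1+k_2+k_3=j}\frac{\p^{k_3}\circ q\circ\p^{k_2}\circ p\circ\p^{k_1}}{4^{j+1}\,k_1!\,(1-\nu)_{k_1}\,(k_1-\a)_{k_2+1}(k_1-\a-\nu)_{k_2+1}\;k_3!\,(1+\nu)_{k_3}}.
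\end{equation}
Every triple $(k_1,k_2,k_3)$ occurs, because between the two drops the path consists of odd numbers not exceeding $b<2N+1$.

\begin{lem}\label{equiv}
The maps $\L_j$ and $\T_{ab}$ are $\mathfrak{sl}_2$-equivariant.
\end{lem}
\begin{proof}
Equivariance under $\p$ and $s\p$ is clear. For $\kappa$ we use the projective symmetry of the Schr\"odinger equation \cite{nie}. The identities to be proved are rational in $\nu$, so we may assume $2\nu\notin\mathbb Z$. Consider series $\sum_dc_d(s)x^{d+1/2-\nu}$ with polynomial coefficients and $d$ bounded {\it below}. On them we have the operators
$$\S=\p_x^2-(\nu^2-\tfrac14)x^{-2}-\p,\qquad K=s^2\p+sx\p_x+\tfrac12s+\tfrac14x^2,$$
and multiplication by $\hat q=q(s)x^{-r-2}$ for $q\in S_r$. One checks that
\begin{equation}\label{comm}
\S K=(K+2s)\S,\qquad(K+2s)\hat q-\hat qK=(s^2q'-rsq)\,x^{-r-2}.
\end{equation}

The operator $\S$ is invertible on series with odd $d$. On series with even $d$, its kernel is the image of $\iota$ and its image is the kernel of $\pi$, where
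$$\iota(f)=\sum_{k\ge0}\frac{\p^kf}{\chi(2)\cdots\chi(2k)}\,x^{2k+1/2-\nu},\qquad\pi\Bigl(\sum_de_d\,x^{d-3/2-\nu}\Bigr)=\sum_{k\ge0}\frac{\p^ke_{-2k}}{\chi(-2)\cdots\chi(-2k)}.$$
By (\ref{comm}), $K$ preserves the kernel and $K+2s$ preserves the image. Comparing lowest terms gives $K\iota=\iota\kappa$. Evaluating on $e(s)x^{-3/2-\nu}$ gives $\pi(K+2s)=\kappa\pi$. Finally,
$$\L_j(q)=\pi\,\hat q\,\iota,\qquad\T_{ab}(p,q)=\pi\,\hat q\,\S^{-1}\hat p\,\iota,$$
and the assertion follows from (\ref{comm}).
\end{proof}

In particular $\L_j$ takes values in $E_j(S_{2j})$. To decompose $\T_{ab}$, define numbers $h_n(a,b)$, for any positive odd $a$ and $b$, by
\begin{equation}\label{hdef}
\sum_{n\ge0}h_n(a,b)z^n=F_a^-(z)F_b^+(z),\qquad F_r^\pm(z)={}_2F_1\bigl(-\tfrac r2,\,1+\tfrac r2;\,1\pm\nu;\,z\bigr).
\end{equation}

\begin{prop}\label{decomp}
For odd $a,b\le2N-1$ we have
$$\T_{ab}(p,q)=C_{ab}\sum_{i=0}^{\min(a,b)}\frac{h_{j-i}(a,b)}{(2j-2i+2)_i}\,E_{j-i}\bigl((p,q)_i\bigr),\qquad C_{ab}=\frac{(-1)^j\,4^{-j-1}}{(-\a)_{j+1}(-\a-\nu)_{j+1}}.$$
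\end{prop}
\begin{proof}
Identify $S_a\otimes S_b$ with a space of polynomials in $s_1,s_2$. By Lemma \ref{equiv} it is enough to evaluate both sides on the lowest weight vectors $(s_1-s_2)^i$. The $i$-th transvectant of this vector is $(-1)^i\,i!\,(2j-2i+2)_i$, and the others vanish. The numerator in (\ref{T}) sends it to $i!\binom{k_2}i\p^{j-i}$.

We have $(-\a)_{j+1}=(-1)^{k_3}(-\a)_{k_1}(k_1-\a)_{k_2+1}(-\b)_{k_3}$, and similarly with $\a+\nu$ and $\b-\nu$ in place of $\a$ and $\b$. So the reciprocal of the denominator in (\ref{T}) is $(-1)^jC_{ab}\,\Phi^-_{k_1}\Phi^+_{k_3}$, where $\Phi^\pm_k$ are the Taylor coefficients of
$$\Phi^-(\zeta)={}_2F_1(-\a,-\a-\nu;1-\nu;\zeta),\qquad\Phi^+(\zeta)={}_2F_1(-\b,\nu-\b;1+\nu;\zeta).$$
With $n=j-i$, the sum $\sum\binom{k_2}i\Phi^-_{k_1}\Phi^+_{k_3}$ is the coefficient of $\zeta^n$ in $\Phi^-\Phi^+(1-\zeta)^{-i-1}$. By Pfaff's transformation \cite[15.8.1]{nist} this function equals
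$$(1-\zeta)^{n-1}\sum_kh_k(a,b)\Bigl(\frac{\zeta}{\zeta-1}\Bigr)^k.$$
The terms with $k<n$ are polynomials of degree less than $n$, so the coefficient is $(-1)^nh_n(a,b)$. Thus $\T_{ab}\bigl((s_1-s_2)^i\bigr)=(-1)^i\,i!\,C_{ab}\,h_{j-i}(a,b)\,\p^{j-i}$, as required.
\end{proof}

\noindent{\bf The coefficients $h_n$.} We cannot exclude that an individual $h_n$ vanishes for special $N$. The next lemma shows that such zeros are far enough apart. We use the following notation:
$$X=1-2z,\qquad\D=(1-X^2)\frac d{dX}=-2z(1-z)\frac d{dz},\qquad y_r^\pm=\Bigl(\frac z{1-z}\Bigr)^{\pm\nu/2}F_r^\pm.$$
Up to factors independent of $r$, the $y_r^\pm$ are the Legendre functions $\mathsf P^{\mp\nu}_{r/2}(X)$. By \cite[14.2.2, 14.3.1, 14.10.4]{nist},
\begin{align}
\D^2y_r^\pm&=\bigl(\nu^2-\tfrac r2(\tfrac r2+1)(1-X^2)\bigr)\,y_r^\pm,\label{leg}\\
\D y_r^\pm&=(\tfrac r2+1)Xy_r^\pm-(\tfrac r2+1\pm\nu)\,y_{r+2}^\pm.\label{ladder}
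\end{align}

\begin{lem}\label{hlem}
Let $a\le b\le2N-1$ be odd. Put $n_0=\b-\a$, $A=\a(\a+1)$, $B=\b(\b+1)$ and $h_n=h_n(a,b)$.
\begin{itemize}
\item[(i)] For $n\ge1$,
\begin{multline}\label{hrec}
(n+1)\bigl((n+1)^2-\nu^2\bigr)h_{n+1}=(2n+1)\bigl(n(n+1)-A-B\bigr)h_n\\
-\frac{(n^2-(j+1)^2)(n^2-n_0^2)}n\,h_{n-1}.
\end{multline}
\item[(ii)] The numbers $h_{n_0}$ and $h_{n_0+1}$ are nonzero. For $n_0<n\le j$, at most one of $h_{n-1},h_n,h_{n+1}$ vanishes.
\item[(iii)] $C_{ab}\,h_n(a,b)=C_{ba}\,h_n(b,a)$ for $n\ge n_0$.
\end{itemize}
\end{lem}
\begin{proof}
Put $h=y_a^-y_b^+=\sum h_nz^n$ and $W=y_b^+\D y_a^--y_a^-\D y_b^+=\sum W_nz^n$. From (\ref{leg}) we get $dW/dX=(B-A)h$, that is
\begin{equation}\label{W}
W_n=-\frac2n(B-A)h_{n-1},\qquad n\ge1.
\end{equation}
Differentiating $h$ three times and using (\ref{leg}) again, we find
$$\frac d{dX}\D^2h=4\nu^2\frac{dh}{dX}-(A+B)\Bigl(\frac d{dX}\bigl((1-X^2)h\bigr)+\D h\Bigr)+(A-B)W.$$
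The coefficient of $z^n$ in this identity is (\ref{hrec}), because $(j+1)^2+n_0^2=2A+2B+1$ and $(j+1)n_0=B-A$.

For $n=n_0$ the sum defining $h_n$ is a multiple of ${}_3F_2(-\a,-\nu-n,-n;\,1-\nu,-\b-n;\,1)$. The Pfaff--Saalsch\"utz formula \cite[16.4.3]{nist} gives
\begin{equation}\label{h0}
h_{n_0}=\binom{2n_0}{n_0}\frac{(-\b)_{n_0}(1+\a-\nu)_{n_0}}{(1-\nu)_{n_0}(1+\nu)_{n_0}},
\end{equation}
which is nonzero since $\b<\nu$. Neither $\nu$ nor $A+B$ is an integer, so the coefficients of $h_{n+1}$ and $h_n$ in (\ref{hrec}) never vanish. If $n_0\ge1$, then (\ref{hrec}) with $n=n_0$ gives $h_{n_0+1}\ne0$. If $n_0=0$, then $h_1=-2A/(1-\nu^2)\ne0$.

For $n_0<n\le j$ the coefficient of $h_{n-1}$ is nonzero as well. If two of $h_{n-1},h_n,h_{n+1}$ vanished, then all three would. Descending in $n$ we would reach $h_{n_0}=0$. This proves (ii).

For (iii) we may assume $n_0\ge1$. The numbers $h_n(b,a)$ are obtained from $h_n(a,b)$ by changing the sign of $\nu$, so they satisfy the same recurrence. Since (\ref{hrec}) at $n=n_0$ does not involve $h_{n_0-1}$, the two sequences are proportional for $n\ge n_0$. By (\ref{h0}),
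$$\frac{C_{ab}\,h_{n_0}(a,b)}{C_{ba}\,h_{n_0}(b,a)}=\frac{(1+\a-\nu)_{n_0}}{(1+\a+\nu)_{n_0}}\cdot\frac{(-\b)_{j+1}(-\b-\nu)_{j+1}}{(-\a)_{j+1}(-\a-\nu)_{j+1}}=(-1)^{j+1+n_0}=(-1)^{b+1}=1.\qedhere$$
\end{proof}

\section{Collision of the poles}

We can now prove Theorem \ref{lines}. Equations (\ref{locus}) are invariant under translations and dilations of $\C$. So both the hypothesis and the conclusion are invariant under affine transformations of the plane containing the points $(\xi_i,\eta_i)$. After a translation we may assume that $q_1=0$. The group $GL_2$ then acts on the $q_r$ as on binary forms.

We use one elementary fact. If $\sum_im_i(m_i+1)z_i^r=0$ for all $r\ge1$, then all $z_i$ are zero; this follows from the Vandermonde determinant and the positivity of the weights. In particular, if all $q_r$ with $r\ge1$ vanish, there is nothing to prove. Otherwise let $a\ge1$ be the least index with $q_a\ne0$. By Corollary \ref{dep}, $a$ is odd and $3\le a\le2N-1$.

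The next lemma uses the classical description of binary forms with vanishing fourth transvectant, whose short proof we include.

\begin{lem}\label{root}
The binary form $q_a$ has a root of multiplicity at least $a-1$. If $a\le5$, it has a root of multiplicity $a$.
\end{lem}
\begin{proof}
Write $q=q_a$. We have $\O_a=\L_a(q_{2a})+\T_{aa}(q,q)$. By Propositions \ref{obstr} and \ref{decomp}, its components in $E_{a-i}(S_{2a-2i})$ give
$$h_{a-i}(a,a)\,(q,q)_i=0,\qquad1\le i\le a.$$
If $h_{a-2}(a,a)\ne0$, then $aqq''=(a-1)q'^2$, and $q$ is the $a$-th power of a linear form. This applies to $a=3$ by Lemma \ref{hlem}(ii). It also applies to $a=5$, because (\ref{hrec}) gives
$$h_3(5,5)=\frac{945\,(12\nu^2-163)}{16\,(1-\nu^2)(4-\nu^2)(9-\nu^2)},$$
and $12\nu^2=3(2N+1)^2\ne163$.

In the remaining case $a\ge7$, and $h_{a-4}(a,a)\ne0$ by Lemma \ref{hlem}(ii). So $(q,q)_4=0$, that is
\begin{equation}\label{fourth}
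qq''''-4\,\frac{a-3}a\,q'q'''+3\,\frac{(a-2)(a-3)}{a(a-1)}\,q''^2=0.
\end{equation}
Move a root of $q$, of multiplicity $e$, to $s=0$. The coefficient of $s^{2e-4}$ in (\ref{fourth}) is a nonzero multiple of $e(e-1)(a-e)(a-1-e)$. So either $e\ge a-1$, and we are done, or $e=1$.

If $e=1$, a transformation $s\mapsto s/(1+cs)$ and a rescaling bring $q$ to the form $s+O(s^3)$. Suppose that the next nonzero term is of degree $k+1\ge3$. The coefficient of $s^{k-2}$ in (\ref{fourth}) then gives $k-2=4(a-3)/a$. So $a$ divides $12$, which is impossible. Hence $q=s$, and $q$ has a root of multiplicity $a-1$ at infinity.
\end{proof}

Move the root provided by Lemma \ref{root} to $s=\infty$, and put $\delta_r=\deg q_r$, with $\deg0=-\infty$. Then
\begin{equation}\label{cases}
\text{either}\quad\delta_a=0,\qquad\text{or}\quad\delta_a=1\ \text{ and }\ a\ge7.
\end{equation}
We will show that now all $\xi_i$ vanish, which proves the theorem. Suppose that they do not. Then $\delta_r=r$ for some $r>a$. Since $\delta_r\le r$ for every $r$, the maximum
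$$\gamma=\max_{r>a}\frac{\delta_r-\delta_a}{r-a}$$
is attained, and $\gamma>1$. With $\varepsilon=\gamma a-\delta_a>0$ we have $\delta_r\le\gamma r-\varepsilon$ for all $r\ge1$.

Call $r$ {\it extremal} if equality holds, and in that case let $c_r$ be the leading coefficient of $q_r$. The index $a$ is extremal, and so is at least one larger index. A product of $k$ of the $q_r$, with indices adding up to $w$, has degree at most $\gamma w-k\varepsilon$. Hence, by Corollary \ref{dep}, extremal indices are odd and do not exceed $2N-1$.

\begin{lem}\label{edge}
For every $j$ and every even $i$ with $2\le i\le a$,
$$\sum_{r+r'=2j}C_{rr'}\,h_{j-i}(r,r')\,c_rc_{r'}\,(s^{\delta_r},s^{\delta_{r'}})_i=0.$$
Here the sum is over ordered pairs of extremal indices, and the transvectant is taken on $S_r\otimes S_{r'}$. The pairs $(r,r')$ and $(r',r)$ contribute equally.
\end{lem}
\begin{proof}
We may assume that the sum is not empty. Grade operators by $\deg s=1$ and $\deg\p=-1$. The weight of a path in $\O_j$ with $k$ drops has degree at most $2j\gamma-k\varepsilon-j$.

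Take the homogeneous component of $\O_j$ of degree $2j\gamma-2\varepsilon-j$. Paths with three or more drops do not contribute to it. Paths with one drop contribute an element of $E_j(S_{2j})$. Paths with two drops contribute $\sum c_rc_{r'}\T_{rr'}(s^{\delta_r},s^{\delta_{r'}})$, summed over extremal pairs. Now project to $E_{j-i}(S_{2j-2i})$ and use Propositions \ref{obstr} and \ref{decomp}. The last assertion follows from Lemma \ref{hlem}(iii).
\end{proof}

Let $b$ be the least extremal index greater than $a$, and put $\delta=\delta_b$. Since $\gamma>1$,
\begin{equation}\label{gap}
\delta\ge\delta_a+b-a+1.
\end{equation}
For $2j=a+b$ the only extremal pairs are $(a,b)$ and $(b,a)$. Therefore
\begin{equation}\label{first}
h_{j-i}(a,b)\,(s^{\delta_a},s^\delta)_i=0\qquad\text{for even $i$ with }2\le i\le a.
\end{equation}

\begin{lem}\label{last}
We have $a\ge5$, $b=a+2$, $\delta_a=0$, $\delta=3$, and $h_{b-3}(a,b)=0$.
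\end{lem}
\begin{proof}
Suppose that $\delta_a=1$. Then $a\ge7$ by (\ref{cases}), and $\delta\ge b-a+2\ge4$. By (\ref{transv}), for $i=2,4$ the transvectant $(s,s^\delta)_i$ is a nonzero monomial multiplied by
$$a(\delta-i+1)-i(b-i+1).$$
For $i=2$ this number is at least $(a-2)(b-a-1)>0$. If it vanished for $i=4$, we would have $b-3=ak$ and $\delta=4k+3$ with an even $k\ge2$. Then (\ref{gap}) would give $a\le(4k-2)/(k-1)\le6$, which is false. So (\ref{first}) forces $h_{j-2}(a,b)=h_{j-4}(a,b)=0$, contradicting Lemma \ref{hlem}(ii).

Thus $\delta_a=0$ and $\delta\ge3$. Now $(1,s^\delta)_i=(a-i+1)_i\,\p^is^\delta$, so (\ref{first}) gives $h_{j-2}(a,b)=0$. For $a=3$ we have $j-2=n_0+1$, and this is excluded by Lemma \ref{hlem}(ii). Hence $a\ge5$, and $h_{j-4}(a,b)\ne0$ by the same lemma. Then (\ref{first}) with $i=4$ gives $\delta=3$. By (\ref{gap}) $b=a+2$, and so $j-2=b-3$.
\end{proof}

It remains to exclude the case described in Lemma \ref{last}. Here $\gamma=3/2$ and $b\ge7$. We apply Lemma \ref{edge} with $j=b$. One extremal pair is $(b,b)$. The only other possible ones are $(a,b+2)$ and $(b+2,a)$, in which case $\delta_{b+2}=6$. Put
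$$P_n=(\tfrac b2-\nu)\,h_n(b,b),\qquad Q_n=(\tfrac b2+1+\nu)\,h_n(a,b+2).$$
There is then a constant $c$, independent of $i$ and possibly zero, such that
\begin{equation}\label{second}
P_{b-i}\,(s^3,s^3)_i=c\,Q_{b-i}\,(1,s^6)_i,\qquad i=2,4.
\end{equation}
The transvectants are taken on $S_b\otimes S_b$ and $S_{b-2}\otimes S_{b+2}$ respectively. By (\ref{transv}),
\begin{equation}\label{values}
\begin{aligned}
(s^3,s^3)_2&=-6(b-1)(b-3)\,s^4,&(1,s^6)_2&=30(b-2)(b-3)\,s^4,\\
(s^3,s^3)_4&=72(b-2)(b-3)^2(b-4)\,s^2,&(1,s^6)_4&=360(b-2)(b-3)(b-4)(b-5)\,s^2.
\end{aligned}
\end{equation}

We express $P_n$ and $Q_n$ through $w_n=h_n(a,b)$. Let $P$, $Q$ and $w=y_a^-y_b^+$ be the generating series, and let $W$ be as in the proof of Lemma \ref{hlem}. From (\ref{ladder}),
$$P+Q=(b+1)Xw-\D w,\qquad Q-P=Xw+W.$$
Here $B-A=b$, so (\ref{W}) gives, for $n\ge1$,
\begin{equation}\label{PQ}
\begin{aligned}
P_n&=\frac{b+2n}2\,w_n-\frac{(b+n)(n-1)}n\,w_{n-1},\\
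Q_n&=\frac{b+2n+2}2\,w_n-\frac{(b+n)(n+1)}n\,w_{n-1}.
\end{aligned}
\end{equation}
Recall that $w_{b-3}=0$. By Lemma \ref{hlem}(ii), $w_{b-2}$ and $w_{b-4}$ are nonzero.

For $n=b-2$ we get $P_n=\frac12(3b-4)w_n$ and $Q_n=\frac12(3b-2)w_n$. So (\ref{second}) with $i=2$ and (\ref{values}) give
\begin{equation}\label{c1}
5(b-2)\,c=-\frac{(b-1)(3b-4)}{3b-2}.
\end{equation}

For $n=b-4$ the left-hand side of (\ref{hrec}) vanishes. Since $A+B=b^2/2$, the recurrence reduces to
$$\frac{(b+n)(n^2-1)}n\,w_{n-1}=-\frac{(2b-7)(b-2)(b-12)}8\,w_n.$$
Substituting this into (\ref{PQ}), we obtain
$$P_{b-4}=\frac{(2b-3)(b-4)(b-6)}{8(b-3)}\,w_{b-4},\qquad Q_{b-4}=\frac{(2b-3)(b-2)(b-8)}{8(b-5)}\,w_{b-4}.$$
So (\ref{second}) with $i=4$ gives
\begin{equation}\label{c2}
5(b-2)\,c=\frac{(b-4)(b-6)}{b-8}.
\end{equation}

For $b\ge9$ the right-hand sides of (\ref{c1}) and (\ref{c2}) have opposite signs. For $b=7$ they equal $-102/19$ and $-3$. This contradiction shows that all $\xi_i$ vanish, which proves Theorem \ref{lines}. Together with the two lemmas of section 2, it completes the proof of the main theorem.

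\end{document}
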